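\documentclass[reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\DeclareMathOperator{\id}{id}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fr}{\mathcal{F}}
\newcommand{\slt}{\mathfrak{sl}_3}
\newcommand{\sinv}{s^3_{\mathfrak{sl}_3}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\hC}{\widehat{C}}
\newcommand{\hH}{\widehat{H}}

\begin{document}
\parindent0em
\setlength\parskip{.1cm}
\title[The $\mathfrak{sl}_3$-$s$-invariant in characteristic $3$]{On the $s$-invariant from $\mathfrak{sl}_3$-link homology in characteristic $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sch\"utz's theorem that $\slt$-link homology in characteristic $3$ yields an even-valued concordance homomorphism which bounds the $4$-genus and is sharp on torus knots. Multiplying the tensor factors of the oriented resolution identifies the homology of a knot, modulo torsion, with an ideal in the algebra of the unknot. Two divided difference operators then show that this ideal is generated by an even power of the deformation parameter.
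\end{abstract}

\maketitle

\section{Introduction}

The $s$-invariant of Rasmussen \cite{Ras} has analogues for $\mathfrak{sl}_n$-link homology, constructed in characteristic $0$ by Lobb \cite{Lob} and Wu \cite{Wu}. For $n=3$, Khovanov's foam construction \cite{Kho} and its universal form due to Mackaay--Vaz \cite{MV} work over the integers, and Sch\"utz \cite{Sch} used them to define an invariant $s^p_{\slt}$ in every characteristic $p$. The case $p=3$ stands apart. It comes from the polynomial $X^3-h^2X$ instead of $X^3-h^3$, and unlike $s^0_{\slt}$ it only takes even values.

In this paper we give a simpler proof of the main theorem of \cite{Sch}. Write $\mathfrak{C}$ for the smooth concordance group and $g_4$ for the smooth $4$-genus.

\begin{theorem}[{Sch\"utz \cite[Thm.1.1]{Sch}}]\label{thm:main}
The invariant $\sinv$ induces a homomorphism $\mathfrak{C}\to\Z$ with the following properties.
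\begin{enumerate}
\item Every knot $K$ satisfies $|\sinv(K)|\leq 2g_4(K)$.
\item For coprime $p,q>0$, its value on the torus knot $T(p,q)$ is $(p-1)(q-1)$.
\item Its image is $2\Z$, and so is generated by its value on $T(2,3)$.
\end{enumerate}
\end{theorem}

The proof in \cite{Sch} begins by decomposing the localized complex according to admissible colorings of webs. Additivity is obtained from the self-duality of the Mackaay--Vaz Frobenius system, and (3) by following the degree of a canonical cocycle modulo $4$ through all Reidemeister and Morse moves.

We replace these three steps by the study of one map. Let $\F$ be a field of characteristic $3$, and let
\[
R=\F[h], \hspace{1cm} A=R[X]/(X^3-h^2X).
\]
Let $D$ be a diagram with writhe $w(D)$ and $r=r(D)$ Seifert circles, and let $C(D)$ be its $\slt$-complex over $R$, with homology $H(D)$. The oriented resolution contributes a summand $A^{\otimes r}$ to $C(D)$. Define
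\[
\rho\colon C(D)\to A
\]
by projecting to this summand and multiplying the $r$ factors.

\begin{theorem}\label{thm:ideal}
Let $D$ be a diagram of a knot $K$. Then $\rho$ induces a map $H(D)\to A$ whose kernel is the torsion submodule and whose image is $h^{k(D)}A$, for an even integer $k(D)\geq 0$. Moreover,
\begin{equation}\label{eq:formula}
\sinv(K)=w(D)-r(D)+1+k(D).
\end{equation}
\end{theorem}

Parts (2) and (3) of Theorem \ref{thm:main} can be read off from (\ref{eq:formula}), and additivity follows by comparing $\rho$ with a merge and a split. The same map gives a short proof of (1), for which \cite{Sch} refers to the standard arguments. We quote only the construction of the theory, its basic foam relations and its Reidemeister invariance, as listed in Section \ref{sec:background}. In particular, we need neither duality nor functoriality.

Several ingredients come from earlier work. The translation $X\mapsto X+h$ and its divided difference are taken from \cite[\S 3, \S 6]{Sch}, and our second symmetry $h\mapsto -h$ expresses the splitting by degrees modulo $4$ used there. Related operators have been studied by Wigderson \cite{Wig}, Wang \cite{Wan} and Khovanov--Sano \cite{KS}. Formula (\ref{eq:formula}) is modelled on the descriptions of $s$-invariants by divisibility due to Sano \cite{San} and Sano--Sato \cite{SS}, compare also Collari \cite{Col} for $\slt$. The use of idempotents made from dots goes back to Gornik \cite{Gor} and Bar-Natan--Morrison \cite{BNM}, and sliding dots through crossings is standard, see Rose--Wedrich \cite[Prop.5.7]{RW}. The arguments for cobordisms and positive diagrams follow the plan of \cite{Ras}.

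\section{Background on $\slt$-link homology}\label{sec:background}

All links are oriented and non-empty, and tensor products are taken over $R$. Both $h$ and $X$ have $q$-degree $2$, and $q^jM$ denotes $M$ with degrees raised by $j$.

We use the theory of \cite[\S 2]{MV} with its parameters $(a,b,c)$ specialized to $(0,h^2,0)$, and refer to \cite{Kho, MV} for webs and foams. A dot on the $i$-th facet of a foam is written as a variable $X_i$, so that foams can be decorated by polynomials in $h$ and the $X_i$. In characteristic $3$ we have $X_1^2+X_1X_2+X_2^2=(X_1-X_2)^2$, and the defining relations take the following form.
\begin{itemize}
\item[(3D)] On each facet, $X_i^3=h^2X_i$.
\item[(CN)] A neck can be replaced by two discs decorated by $h^2-(X_1-X_2)^2$.
\item[(S)] A sphere decorated by $p\in A$ evaluates to $\varepsilon(p)$, the negative of the $X^2$-coefficient of $p$.
\item[($\Theta$)] A theta-foam whose facets are decorated by $p_1,p_2,p_3\in A$, in cyclic order, evaluates to $\det(p_1,p_2,p_3)$, computed in the basis $1,X,X^2$.
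\end{itemize}
Cutting necks turns a closed foam $U$ into spheres and theta-foams, and this gives a well-defined evaluation $\langle U\rangle\in R$. For a closed web $\Gamma$, the module $\Fr(\Gamma)$ consists of the $R$-linear combinations $U$ of foams from $\emptyset$ to $\Gamma$, modulo those for which $\langle V\circ U\rangle=0$ for all foams $V$ from $\Gamma$ to $\emptyset$.

\begin{figure}[ht]
\begin{tikzpicture}[>=latex, thick]
\draw[->] (0,0) -- (1,1);
\draw (1,0) -- (0.6,0.4);
\draw[->] (0.4,0.6) -- (0,1);
\draw[->] (3,0) to [out=45, in=315] (3,1);
\draw[->] (4,0) to [out=135, in=225] (4,1);
\draw[->] (6,0) -- (6.5,0.25);
\draw[->] (7,0) -- (6.5,0.25);
\draw[->] (6.5,0.75) -- (6.5,0.25);
\draw[->] (6.5,0.75) -- (6,1);
\draw[->] (6.5,0.75) -- (7,1);
\foreach \x in {0,3,6} {
\node at (\x-0.2,0) {$1$};
\node at (\x+1.2,0) {$2$};
\node at (\x-0.2,1) {$3$};
\node at (\x+1.2,1) {$4$};
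}
\end{tikzpicture}
\caption{\label{fig:crossing}A positive crossing, its smoothing, and its H-resolution.}
\end{figure}

Each crossing has the two resolutions of Figure \ref{fig:crossing}. The complex $C(D)$ is obtained by applying $\Fr$ to the cube of resolutions, with the conventions of \cite{Sch}. The smoothing has homological degree $0$, and is shifted by $q^{\pm2}$ according to the sign of the crossing. At a positive crossing the H-resolution has homological degree $-1$ and shift $q^3$, and the differential is the unzip-foam. At a negative crossing it has homological degree $1$ and shift $q^{-3}$, and the differential is the zip-foam.

We need four facts from \cite{MV}. They rest on identities between foams over $\Z[a,b,c]$, and so remain true over $R$.
\begin{enumerate}
\item[(F1)] \cite[\S 2.4]{MV} The module $\Fr(\Gamma)$ is graded, finitely generated and free, and $\Fr(\Gamma\sqcup\Gamma')=\Fr(\Gamma)\otimes\Fr(\Gamma')$. A web consisting of $r$ circles gives $q^{-2r}A^{\otimes r}$. On such webs a birth, death, merge or split acts by the unit, $\varepsilon$, the multiplication $m$, or the $A$-bimodule map $\Delta\colon A\to A\otimes A$ with
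\[
\Delta(1)=h^2-(X_1-X_2)^2,
\]
respectively. On any web, births and deaths have degree $-2$, and saddles have degree $2$.
\item[(F2)] \cite[\S 2.1]{MV} The dots $X_a,X_b,X_c$ on the three edges at a vertex satisfy
\[
X_a+X_b+X_c=0, \hspace{1cm} X_aX_b+X_aX_c+X_bX_c=-h^2.
\]
Eliminating $X_c$ gives $(X_a-X_b)^2=h^2$.
\item[(F3)] \cite[Lm.2.3]{MV} In the notation of Figure \ref{fig:crossing}, each of the two composites of the zip- and unzip-foams is multiplication by $\pm(X_1-X_4)$. On the smoothing this is the relation (RD). On the H-resolution it is the relation (DR) turned on its side.
\item[(F4)] \cite[Thm.2.4]{MV} A Reidemeister move induces a grading preserving chain homotopy equivalence, given by foams which are products outside the disc of the move.
\end{enumerate}

By (F1), the oriented resolution contributes $q^{2w(D)-2r(D)}A^{\otimes r(D)}$ to $C^0(D)$. Hence $\rho$ lowers $q$-degrees by $2w(D)-2r(D)$.

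\begin{definition}[{\cite[\S 6]{Sch}}]\label{def:s}
Let $D$ be a diagram of a knot $K$. Then $\sinv(K)$ is defined by requiring that $2\sinv(K)-2$ is the smallest $q$-degree of a homogeneous non-torsion class in $H^0(D)$.
\end{definition}

Such classes exist by the next section, and the result does not depend on $D$ by (F4).

\section{$\slt$-homology after inverting $h$}\label{sec:local}

Write $\hA$, $\hC(D)$ and $\hH(D)$ for the results of inverting $h$. By an {\em edge} of $D$ we mean an edge of the underlying $4$-valent graph, or a circle without crossings. Placing a dot on the edge $a$ gives a cochain map $X_a$ of $C(D)$. These maps commute with each other, and $\rho X_a=X\rho$.

Since the characteristic is $3$, every difference $Y=X_a-X_b$ again satisfies $Y^3=h^2Y$. So $1-h^{-2}Y^2$ is a projection onto the kernel of $Y$. The product over all pairs of edges,
\[
e=\prod_{\{a,b\}}\bigl(1-h^{-2}(X_a-X_b)^2\bigr),
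\]
is therefore an idempotent cochain map. On both $\hC(D)$ and $\hH(D)$ it projects onto the submodule where all the $X_a$ agree.

\begin{lemma}\label{lm:rho}
Let $D$ be a link diagram. Then $\rho$ is a cochain map to $A$, placed in homological degree $0$. It satisfies $\rho e=\rho$, and induces an isomorphism from $e\hH(D)=e\hC(D)$ to $\hA$.
\end{lemma}

\begin{proof}
From $\rho X_a=X\rho$ we get $\rho e=\rho$. Any resolution other than the oriented one has a vertex where two edges $a,b$ of $D$ meet. By (F2), the corresponding factor of $e$ vanishes on that resolution. Hence the direct summand $e\hC(D)$ is concentrated in homological degree $0$, and equals its own homology. It follows that $\rho d=\rho ed=\rho de=0$.

The kernel of the multiplication $\hA^{\otimes r}\to\hA$ is the ideal generated by the differences of dots, and $e$ annihilates these. So $\ker\rho=\ker e$. As $\rho$ is onto $\hA$, the result follows.
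\end{proof}

\begin{lemma}\label{lm:slide}
If the edges $a,b$ belong to the same component of the link, then $X_a=X_b$ on $\hH(D)$.
\end{lemma}

\begin{proof}
It suffices to pass through one crossing, with edges labelled as in Figure \ref{fig:crossing}. We have $X_1+X_2=X_3+X_4$ on both resolutions, by (F2) in the case of the H-resolution. So it is enough to show that $Y=X_1-X_4=X_3-X_2$ vanishes on $\hH(D)$.

Up to shifts, $C(D)$ is the mapping cone of the zip or the unzip at this crossing. The opposite foam gives a map $\eta$ of homological degree $-1$. By (F3), $d\eta+\eta d$ acts as $\pm Y$ on each half of the cone. Its square $Y^2$ is therefore null-homotopic, and $Y=h^{-2}Y^3=0$ on $\hH(D)$.
\end{proof}

For a knot diagram, Lemma \ref{lm:slide} shows that $e=\id$ on $\hH(D)$. By Lemma \ref{lm:rho},
\begin{equation}\label{eq:knot}
\rho\colon\hH(D)\to\hA \mbox{ is an isomorphism for every knot diagram } D.
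\end{equation}

\section{Two symmetries of the complex}\label{sec:sym}

Consider the following substitutions in the polynomials decorating a foam:
\[
\Phi\colon\ X_i\mapsto X_i+h,\ \ h\mapsto h, \hspace{1.2cm} \Psi\colon\ X_i\mapsto X_i,\ \ h\mapsto -h.
\]
Both preserve the polynomial $X^3-h^2X$, so they also act as ring automorphisms on $A$. Both reduce to the identity modulo $h$.

\begin{lemma}\label{lm:sym}
For $\sigma\in\{\Phi,\Psi\}$, the ideal $\rho(H(D))\subset A$ is preserved by the divided difference $\partial_\sigma=(\sigma-\id)/h$.
\end{lemma}

\begin{proof}
We first check that $\langle\sigma U\rangle=\sigma\langle U\rangle$ for closed foams $U$. The polynomial in (CN) is fixed by $\sigma$, so we may assume that $U$ is a sphere or a theta-foam. The claim is clear for $\Psi$, which acts on the coefficients with respect to the basis $1,X,X^2$. The map $\Phi$ is unitriangular in this basis, so it changes neither $X^2$-coefficients nor determinants.

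Since $\sigma$ is compatible with gluing, we get
\[
\langle V\circ\sigma U\rangle=\sigma\langle\sigma^{-1}V\circ U\rangle.
\]
Hence $\sigma$ acts $\F$-linearly on each $\Fr(\Gamma)$. It commutes with $\rho$, and also with the differential, which consists of undotted foams with coefficients $\pm1$.

Now $\sigma x-x$ is divisible by $h$ for all $x\in C(D)$. As $C(D)$ and $A$ are free over $R$, the operator $\partial_\sigma$ is defined on both, and it commutes with $d$ and $\rho$. So if $x$ is a cocycle, then so is $\partial_\sigma x$, and $\partial_\sigma\rho(x)=\rho(\partial_\sigma x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ideal}]
By (\ref{eq:knot}), the kernel of $\rho\colon H(D)\to A$ is the torsion submodule, and its image $I$ is non-zero. Also, $I$ is a graded ideal, since $\rho$ is homogeneous and $\rho X_a=X\rho$.

Let $p=p_0+p_1X+p_2X^2\in I$ with $p_i\in R$. Then
\[
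\partial_\Phi p=p_1+p_2(2X+h), \hspace{1cm} \partial_\Phi^2p=2p_2.
\]
By Lemma \ref{lm:sym} we get $p_2\in I$, then $p_1\in I$, and finally $p_0\in I$. So $I$ is generated by the non-zero graded ideal $I\cap R$ of $R$, which means that $I=h^kA$ for some $k\geq0$. If $k$ were odd, $I$ would contain $\partial_\Psi(h^k)=-2h^{k-1}$, which it does not. So $k=k(D)$ is even.

The smallest degree in $I$ is $2k(D)$. Since $\rho$ is supported in homological degree $0$ and lowers $q$-degrees by $2w(D)-2r(D)$, we obtain
\[
2\sinv(K)-2=2w(D)-2r(D)+2k(D).\qedhere
\]
\end{proof}

In particular, $H(D)$ modulo torsion is $q^{2s-2}R\oplus q^{2s}R\oplus q^{2s+2}R$ with $s=\sinv(K)$. This recovers the equality of the three numbers $s'_f(K)$, $s''_f(K)$, $s'''_f(K)$ of \cite[\S 6]{Sch} for $f=X^3-h^2X$.

\section{The concordance homomorphism}\label{sec:conc}

\begin{proposition}\label{prp:genus}
Let $S$ be a smooth connected oriented cobordism of genus $g$ between knots $K$ and $K'$. Then $|\sinv(K')-\sinv(K)|\leq2g$.
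\end{proposition}

\begin{proof}
Present $S$ by diagrams $D_0,\ldots,D_n$ which, up to planar isotopy, differ by one Reidemeister or Morse move at a time. They are non-empty since $S$ is connected. Let $F_t\colon C(D_{t-1})\to C(D_t)$ be the map from (F4) for a Reidemeister move. For a Morse move, let it be given by the corresponding foam on every resolution. The composite $F=F_n\cdots F_1$ has $q$-degree $-2\chi(S)=4g$.

We claim that $F\colon\hH(D_0)\to\hH(D_n)$ is an isomorphism. If so, $F$ sends non-torsion classes to non-torsion classes, and Definition \ref{def:s} gives $2\sinv(K')\leq2\sinv(K)+4g$. Reversing $S$ gives the other inequality.

By Lemma \ref{lm:slide}, each component $c$ of $D_t$ has a well-defined dot $X_c$ acting on $\hH(D_t)$. Join a component $c$ of $D_{t-1}$ to a component $c'$ of $D_t$ if they share a point outside the disc of the move. In that case $F_tX_c=X_{c'}F_t$. The resulting graph on the components of all the $D_t$ is connected, because $S$ is. Hence, if each $p_t$ is a monomial in the dots of $D_t$, the composite $p_nF_np_{n-1}\cdots p_1F_1p_0$ depends only on the total number of dots. The idempotent $e_t$ of $D_t$ is a polynomial in dots which becomes $1$ when they are all set equal. Therefore
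\[
F=(e_nF_n)\cdots(e_1F_1)\,e_0 \hspace{0.5cm}\mbox{on }\hH(D_0).
\]
As $e_0$ and $e_n$ act as the identity on homology, it remains to show that each
\[
e_tF_t\colon e_{t-1}\hH(D_{t-1})\to e_t\hH(D_t)
\]
is an isomorphism.

For a Reidemeister move, $F_t$ is an isomorphism on homology which intertwines the dots on corresponding components. So it identifies the submodules where all dots agree.

For a Morse move, let $x\in e_{t-1}\hC(D_{t-1})\subset\hA^{\otimes r}$. By Lemma \ref{lm:rho} it suffices to show that $\rho F_tx$ equals $\rho x$ times a unit independent of $x$. For a birth, or a saddle merging two Seifert circles, $\rho F_tx=\rho x$. For a saddle splitting a Seifert circle, $\rho F_tx=h^2\rho x$, since $m\Delta=h^2\id$. For a death, say of the last circle, we have $r\geq 2$. Let $m$ multiply the last two factors. All dots agree on $x$, so
\[
\Delta m(x)=\bigl(h^2-(X_{r-1}-X_r)^2\bigr)x=h^2x.
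\]
Applying $\varepsilon$ to the last factor and using $(\id\otimes\varepsilon)\Delta=\id$ gives $m(x)=h^2F_tx$. Hence $\rho F_tx=h^{-2}\rho x$.
\end{proof}

\begin{proposition}\label{prp:add}
Let $K_1$ and $K_2$ be knots. Then
\[
\sinv(K_1\#K_2)=\sinv(K_1)+\sinv(K_2).
\]
\end{proposition}

\begin{proof}
Place diagrams $D_1$, $D_2$ of the two knots side by side, so that one oriented saddle turns $D_1\sqcup D_2$ into a diagram $D$ of $K_1\#K_2$. This saddle merges a Seifert circle of $D_1$ with one of $D_2$. So $w-r+1$ is additive, and by (\ref{eq:formula}) we need to show that $k=k(D)$ equals $l=k(D_1)+k(D_2)$.

By (F1) we have $C(D_1\sqcup D_2)\cong C(D_1)\otimes C(D_2)$. The K\"unneth sequence over $R$ splits, so the homology of this complex is the direct sum of $H(D_1)\otimes H(D_2)$ and a torsion module. Hence $\rho\otimes\rho$ maps it onto $h^l(A\otimes A)$.

Let $\mu\colon C(D_1\sqcup D_2)\to C(D)$ and $\delta\colon C(D)\to C(D_1\sqcup D_2)$ be the maps of the saddle and its reverse. On the oriented resolutions they are given by $m$ and by the bimodule map $\Delta$, so
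\[
\rho\circ\mu=m\circ(\rho\otimes\rho), \hspace{1cm} (\rho\otimes\rho)\circ\delta=\Delta\circ\rho.
\]
The first identity gives $h^l\in h^kA$, so $l\geq k$. The second gives $h^k\Delta(1)\in h^l(A\otimes A)$. Since the coefficient of $X^2\otimes1$ in $\Delta(1)$ is $-1$, we get $k\geq l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prp:genus} with $g=0$ and Proposition \ref{prp:add} show that $\sinv$ induces a homomorphism $\mathfrak{C}\to\Z$. A surface of genus $g$ in the $4$-ball bounding $K$ gives a cobordism of genus $g$ to the unknot, so (1) also follows from Proposition \ref{prp:genus}.

If all crossings of a knot diagram $D$ are positive, then $C^1(D)=0$. So $1\otimes\cdots\otimes1$ is a cocycle, and $k(D)=0$. The standard positive diagram of $T(p,q)$ has $w=q(p-1)$ and $r=p$, and (\ref{eq:formula}) gives (2).

Finally, let $D$ be any knot diagram, with $n$ crossings. Seifert's algorithm produces a connected orientable surface with one boundary component, whose Euler characteristic $r(D)-n$ is therefore odd. As $w(D)\equiv n \bmod 2$, the number $w(D)-r(D)+1$ is even. Since $k(D)$ is even, so is $\sinv(K)$. Together with $\sinv(T(2,3))=2$, this proves (3).
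\end{proof}

\begin{thebibliography}{BNM06}

\bibitem[BNM06]{BNM}
D.~Bar-Natan and S.~Morrison, \emph{The Karoubi envelope and Lee's degeneration of Khovanov homology}, Algebr. Geom. Topol. \textbf{6} (2006), 1459--1469.

\bibitem[Col20]{Col}
C.~Collari, \emph{Transverse link invariants from the deformations of Khovanov $\mathfrak{sl}_3$-homology}, Algebr. Geom. Topol. \textbf{20} (2020), 1729--1768.

\bibitem[Gor04]{Gor}
B.~Gornik, \emph{Note on Khovanov link cohomology}, arXiv:math/0402266.

\bibitem[Kho04]{Kho}
M.~Khovanov, \emph{sl(3) link homology}, Algebr. Geom. Topol. \textbf{4} (2004), 1045--1081.

\bibitem[KS25]{KS}
M.~Khovanov and T.~Sano, \emph{Symmetries of equivariant Khovanov homology}, arXiv:2509.03785.

\bibitem[Lob09]{Lob}
A.~Lobb, \emph{A slice genus lower bound from $sl(n)$ Khovanov--Rozansky homology}, Adv. Math. \textbf{222} (2009), 1220--1276.

\bibitem[MV07]{MV}
M.~Mackaay and P.~Vaz, \emph{The universal $sl_3$-link homology}, Algebr. Geom. Topol. \textbf{7} (2007), 1135--1169.

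\bibitem[Ras10]{Ras}
J.~Rasmussen, \emph{Khovanov homology and the slice genus}, Invent. Math. \textbf{182} (2010), 419--447.

\bibitem[RW16]{RW}
D.~E.~V. Rose and P.~Wedrich, \emph{Deformations of colored $\mathfrak{sl}_N$ link homologies via foams}, Geom. Topol. \textbf{20} (2016), 3431--3517.

\bibitem[San18]{San}
T.~Sano, \emph{Divisibility of Lee's class and its relation with Rasmussen's invariant}, arXiv:1812.10258.

\bibitem[SS22]{SS}
T.~Sano and K.~Sato, \emph{A family of slice-torus invariants from the divisibility of Lee classes}, arXiv:2211.02494.

\bibitem[Sch25]{Sch}
D.~Sch\"utz, \emph{On variations of $s$-invariants from $\mathfrak{sl}_3$-link homology}, arXiv:2504.07806.

\bibitem[Wan21]{Wan}
J.~Wang, \emph{On $\mathfrak{sl}(N)$ link homology with mod $N$ coefficients}, arXiv:2111.02287.

\bibitem[Wig15]{Wig}
Y.~Wigderson, \emph{The Bar-Natan theory splits}, arXiv:1508.05982.

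\bibitem[Wu09]{Wu}
H.~Wu, \emph{On the quantum filtration of the Khovanov--Rozansky cohomology}, Adv. Math. \textbf{221} (2009), 54--139.

\end{thebibliography}

\end{document}
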